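\documentclass[twocolumn,nofootinbib,aps,prd,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{How Many Events? Flux- and Halo-Independent Discrimination of Boosted and Inelastic Dark Matter at LZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 248~keV recoil reported by LUX-ZEPLIN (LZ) may come from endothermic scattering of halo dark matter or from elastic scattering of a boosted flux. Benchmark spectra have suggested that a handful of further events would separate the two. We derive the number required when the boosted mass, flux and mediator mass are arbitrary. For any inelastic model we construct the closest boosted spectrum. It gives a test that excludes the whole boosted class, and a nearly matching lower bound on the events needed by any test. We then remove the halo model by finding the least favourable halo in three nested classes. For a 1~TeV particle with splitting $\delta=300$~keV, a standard halo, pseudoscalar--pseudoscalar couplings and a shell-model nuclear response, a $3\sigma$ exclusion from recoil energies takes 23--25 events on average. Five events succeed with probability at most 2\%. With arrival dates included, 12 events suffice for every bound halo at $\delta=350$~keV, and five suffice at $\delta\geq370$~keV. Conversely, any boosted signal excludes $\delta\geq300$~keV at this mass within eight events on average. The sufficient numbers refer to an ideal detector, while the necessary ones survive resolution and background.
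\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Galactic dynamics, lensing and the microwave background all require dark matter (DM)~\cite{Planck}, but none of them identifies the particle. Searches for nuclear recoils in liquid xenon have so far found no sign of the falling spectrum expected from an ordinary weakly interacting particle~\cite{LZ24}.

After widening its energy window to about 270~keV, LZ found one candidate at $E_R=248\pm23\pm23$~keV in 2.84 tonne-years, with a global significance of $2.6\sigma$~\cite{LZ26}. A DM explanation has to produce this recoil without many softer ones.

Inelastic DM (iDM) does so through a mass splitting $\delta$ that closes the low-energy channel~\cite{TSW}. The signal then comes from the fastest halo particles, whose distribution is poorly known~\cite{OHare}. Boosted DM (bDM) instead uses a fast population of lighter particles~\cite{Agashe}, with an interaction that grows with momentum transfer. Decays, annihilations and cosmic rays have all been proposed as its source~\cite{Kannike,Alhazmi,Chauhan}, and they give different fluxes.

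Mahapatra and Paul~\cite{MP} compared the two scenarios for three contact operators, using one monochromatic flux and one halo. They found different spectra and concluded, without computing a sample size, that a handful of events would decide the matter. McCabe~\cite{McCabe} computed the number of events needed to establish the seasonal variation of iDM in the Standard Halo Model, and left other halos open. Tests using the high-energy sideband appear in Refs.~\cite{Dent,Delepine}.

Here we bound the required number of events from both sides, for all fluxes at once and for whole classes of halos. The results are Eq.~\eqref{eq:main} for a given inelastic model, and Eqs.~\eqref{eq:n0} and \eqref{eq:nk} for an unknown halo. They show where a handful is enough, and that it is not enough to exclude bDM at the benchmark of Ref.~\cite{MP}.

Several tools are borrowed. Monotonicity of the velocity integral underlies halo-independent methods~\cite{FLW,FKM}, including shape tests of iDM~\cite{Bozorgnia} and comparisons of operators~\cite{KW}. Isotropic halos were decomposed into shells in Ref.~\cite{GS}. Sequential tests are due to Ville and Wald~\cite{Ville,Wald}, and least favourable pairs are familiar from robust testing~\cite{Huber}. The optimal test against decreasing distributions is known to involve a concave majorant~\cite{Grenander,Larsson,WR}. Our contribution is to reduce the LZ question to this form, identify the extremal fluxes and halos, and obtain the resulting event numbers.

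\section{Effective DM--nucleon interactions}\label{sec:eft}

We use the operators of Ref.~\cite{MP},
\begin{align}
\mathcal O_{ss}&=\Lambda^{-2}(\bar\chi'\chi)(\bar NN),\nonumber\\
\mathcal O_{ps}&=\Lambda^{-2}(\bar\chi' i\gamma_5\chi)(\bar NN),\\
\mathcal O_{pp}&=\Lambda^{-2}(\bar\chi' i\gamma_5\chi)(\bar Ni\gamma_5N),\nonumber
\end{align}
with $\chi'=\chi$ for bDM. As there, the target has a single mass $m_N=122$~GeV. Write $E$ for the recoil energy and $q^2=2m_NE$. For elastic scattering at any incident momentum $p$,
\begin{equation}
\frac{d\sigma}{dE}=\frac{\overline{|\mathcal M|^2}}{32\pi m_Np^2},\quad
\overline{|\mathcal M|^2}\propto
\begin{cases}(4m_\chi^2+q^2)F^2,&ss\\ q^2F^2,&ps\\ q^4S_L,&pp\end{cases}
\label{eq:xs}
\end{equation}
where $F(q)$ is the Helm form factor and $S_L(q)$ is the longitudinal spin response~\cite{Fitzpatrick,Kannike}. The DM spin sums are $4m_\chi^2+q^2$ for the scalar bilinear and $q^2$ for the pseudoscalar one. The amplitude depends on $q$ but not on $p$.

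With efficiency $\epsilon(E)$, define the \emph{saturated spectra}
\begin{equation}
w_{ss}\propto\epsilon F^2,\quad w_{ps}\propto\epsilon q^2F^2,\quad w_{pp}\propto\epsilon q^4S_L .
\end{equation}
Each is normalized to unity in the window $E\le E_h$, and $U_j(E)$ is its cumulative distribution. We drop the label $j$ when the operator is fixed.

The derivations below hold for any nuclear response. For numerical values we take a flat efficiency up to $E_h=270$~keV and the reference response
\begin{align}
S_L&\propto e^{-u}\left[0.132\,a_1^2+0.053\,(a_2^2+a_3^2)\right],\label{eq:SL}\\
10^3a_1&=135.5-156.5u+85.3u^2-15.42u^3+1.02u^4,\nonumber\\
10^3a_2&=-118-13.2u+30.1u^2-8.47u^3+0.524u^4,\nonumber\\
10^3a_3&=31.4u+47.9u^2-17.07u^3+1.526u^4,\nonumber
\end{align}
where $u=E/(60.9~{\rm keV})$. These are rounded isoscalar shell-model amplitudes for $^{129}$Xe and $^{131}$Xe, following Ref.~\cite{HMS}, weighted by abundance over $2J+1$. Table~\ref{tab:w} lists the result. Integrals were evaluated by hand quadrature, with an expected error of a few per cent.

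The nuclear uncertainty is larger. The fraction
\begin{equation}
f\equiv U_{pp}(150~{\rm keV})
\end{equation}
is 0.33 for Eq.~\eqref{eq:SL} and 0.25 in Ref.~\cite{MP}, while the one-body spectrum of Ref.~\cite{Kannike} is softer than both. We therefore also give bounds in which $f$ is left free.

\begin{table}[t]
\caption{The saturated $\mathcal O_{pp}$ spectrum in units of $10^{-3}$~keV$^{-1}$, its cumulative distribution, and the halo factor of Eq.~\eqref{eq:g}.}\label{tab:w}
\begin{ruledtabular}
\begin{tabular}{cccc}
$E$ [keV]&$w_{pp}$&$U_{pp}$&$g$\\ \hline
30&0.85&0.013&0\\
60&1.56&0.049&0\\
90&2.43&0.109&0\\
120&3.62&0.200&0.078\\
150&4.82&0.326&0.392\\
180&5.66&0.484&0.671\\
210&5.94&0.657&0.867\\
240&5.76&0.833&0.972\\
270&5.38&1&1.000
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Endothermic inelastic dark matter}\label{sec:idm}

Let $\mu$ be the DM--nucleus reduced mass, $E^\star=\mu\delta/m_N$ and $v_{\rm thr}=\sqrt{2\delta/\mu}$. A recoil $E$ needs a speed of at least
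\begin{equation}
v_{\min}(E)=v_{\rm thr}\,\frac{E+E^\star}{2\sqrt{EE^\star}},
\end{equation}
which decreases with $E$ below $E^\star$. Let $t$ be the date within the year and $\lambda(t)$ the normalized live time. Events are distributed as
\begin{equation}
P(E,t)\propto\lambda(t)\,w_j(E)\,\eta(v_{\min}(E),t),
\label{eq:P}
\end{equation}
where $\eta$ is the halo average of $\Theta(v-v_{\min})/v$.

A bound halo has laboratory speeds below $v_{\max}(t)=v_{\rm esc}+v_e(t)$, with $v_e$ the speed of the Earth. Recoils then lie between
\begin{equation}
E_\pm(t)=E^\star\,\frac{v_{\max}\pm\Delta}{v_{\max}\mp\Delta},\quad
\Delta=\sqrt{v_{\max}^2-v_{\rm thr}^2}.
\end{equation}
We set $E_-=\infty$ on dates when $v_{\max}<v_{\rm thr}$.

We consider three classes of halo:
\begin{itemize}
\item $\mathcal H_0$: any speed distribution, with any seasonal dependence, that vanishes above $v_{\max}(t)$;
\item $\mathcal H_1$: bound halos isotropic in the Galactic frame;
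\item $\mathcal H_2$: those in $\mathcal H_1$ whose phase-space density does not increase with speed, such as a truncated Maxwellian.
\end{itemize}
In the last two classes, energy and date combine into the \emph{kinematic margin}
\begin{equation}
x(E,t)=v_{\max}(t)-v_{\min}(E).
\end{equation}
To see this, assume $v_{\rm thr}>\max(v_e,v_{\rm esc}-v_e)$, which holds in all our examples. An isotropic shell of Galactic speed $a=v_{\rm esc}-s$ has laboratory speeds distributed as $v\,dv/(2av_e)$ between $|a-v_e|$ and $a+v_e$. Hence
\begin{equation}
\eta_{\rm shell}=\frac{(x-s)_+}{2a\,v_e(t)},
\end{equation}
where $(y)_+=\max(y,0)$. Every halo in $\mathcal H_1$ is a positive sum of shells, and $(x-s)_+/x$ is non-decreasing in $x$.

Every halo in $\mathcal H_2$ is a positive sum of uniform balls in velocity space. Integrating shells with weight $a^2da$ up to $v_{\rm esc}-s$ gives
\begin{equation}
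\eta_{\rm ball}\propto\frac{(x-s)_+^2\,(3v_{\rm esc}-2s-x)}{v_e(t)} .
\end{equation}
Divide this by its value for $s=0$. The logarithmic $x$-derivative of the ratio is
\begin{equation}
\frac{2s}{x(x-s)}-\frac{2s}{(3v_{\rm esc}-x)(3v_{\rm esc}-2s-x)}\ge0,
\end{equation}
because $s<x<v_{\rm esc}$. Thus every halo in $\mathcal H_k$, $k=1,2$, has
\begin{gather}
\eta=\frac{r(x)\,h_k(x)}{v_e(t)},\qquad r\ge0\ \text{non-decreasing},\label{eq:halo}\\
h_1=x_+,\qquad h_2=x_+^2\left(1-\frac{x}{3v_{\rm esc}}\right).\nonumber
\end{gather}
Constant $r$ is attained by the shell and by the ball of radius $v_{\rm esc}$. These two halos have the least steep velocity integrals in their classes.

\section{Boosted dark matter}\label{sec:bdm}

Take an arbitrary flux $d\Phi(p)$ at the detector. When dates are used we assume it is constant in time; Ref.~\cite{Kannike} finds a modulation below 1\% for a decay source. A recoil $E$ requires $p\ge p_{\min}(E)$, and $p_{\min}$ increases with $E$ at any mass. For $\mathcal O_{ps}$ and $\mathcal O_{pp}$, Eq.~\eqref{eq:xs} gives
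\begin{equation}
Q(E,t)=\lambda(t)\,w(E)\,\Gamma(E),\quad
\Gamma\propto\int_{p_{\min}(E)}^\infty\frac{d\Phi}{p^2}.
\label{eq:Q}
\end{equation}
The function $\Gamma$ is non-increasing. Conversely, every non-increasing $\Gamma$ is produced by the flux $d\Phi\propto-p^2d\Gamma$. We call the set of all such distributions the boosted class $\mathcal B_j$.

A mediator or meson pole multiplies $\Gamma$ by the decreasing factor $(q^2+M^2)^{-2}$, so the spectrum stays in the class. Likewise $(4m_\chi^2+q^2)/q^2$ decreases, so all $\mathcal O_{ss}$ spectra belong to $\mathcal B_{ps}$. Only two classes need to be tested. Boosted particles that scatter endothermically~\cite{Alhazmi} are not covered.

The member with constant $\Gamma$ is $Q_0=\lambda w$. It arises from any monochromatic flux whose endpoint lies above the window, including the benchmark $m_\chi=10$~GeV, $p=500$~MeV of Ref.~\cite{MP}. Chebyshev's inequality states that a non-decreasing and a non-increasing function of one variable have non-positive covariance. Applied at each date, it gives
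\begin{equation}
\av{\phi}_Q\le\av{\phi}_{Q_0}\quad\text{for all }Q\in\mathcal B_j
\label{eq:floor}
\end{equation}
whenever $\phi(E,t)$ is non-decreasing in $E$.

Two benchmark numbers of Ref.~\cite{MP} thereby become universal floors. No mass, boost, flux or mediator mass can put less than 92\% of the events below 150~keV for the coherent operators, or less than $f$ for $\mathcal O_{pp}$. Their 1.2\% above 225~keV for $\mathcal O_{ps}$ becomes a ceiling, so two signal events in that range exclude $\mathcal B_{ps}$ at $p\simeq1.4\times10^{-4}$. The difficult class is $\mathcal B_{pp}$.

Energy resolution preserves this structure. A Gaussian kernel $K(E'|E)$ with variance $cE$ has $\partial_E\partial_{E'}\ln K=E'/(cE^2)\ge0$. The distribution of $E$ given $E'$ therefore shifts upwards with $E'$, and the conditional mean of $\Gamma$ is non-increasing in $E'$. A smeared boosted spectrum is thus the smeared $w$ times a non-increasing function, and Eq.~\eqref{eq:floor} also holds for reconstructed energies.

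\section{LZ Event Analysis}\label{sec:lz}

Both hypotheses have a free normalization, so only the distribution of events matters. We list the new events of each complete year in random order, which makes them independent draws from $P$ or $Q$. Dates may be included or ignored throughout.

A procedure reads the events and may at some point exclude bDM. It has level $\alpha$ if it does so with probability at most $\alpha$ under every $Q\in\mathcal B_j$. We use $\ln(1/\alpha)=6.61$ for $3\sigma$ and $15.1$ for $5\sigma$. Let $\mathcal N$ be the least mean number of events used under $P$, among level-$\alpha$ procedures that eventually exclude bDM when $P$ is true.

\emph{Two general bounds.} Suppose $0\le L(E,t)\le L_{\max}$, with $\av L_Q\le1$ on the whole class and $\av{\ln L}_P>0$. Exclude bDM as soon as the product of $L$ over the events reaches $1/\alpha$. Under any $Q$ this product is a non-negative supermartingale starting at one, so it reaches $1/\alpha$ with probability at most $\alpha$~\cite{Ville}. Up to the stopping time it never exceeds $L_{\max}/\alpha$. Wald's identity~\cite{Wald} equates the mean of its logarithm to $\av{\ln L}_P$ times the mean number of events, so
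\begin{equation}
\mathcal N\le\frac{\ln(L_{\max}/\alpha)}{\av{\ln L}_P}.
\label{eq:suff}
\end{equation}

For the converse, choose one $Q$ in the class and put $\ell=P/Q$. Let $M$ be the product of $\ell$ over the events that a procedure has read when it stops. Changing measure and using Jensen's inequality gives $\alpha\ge\av{1/M}_P\ge\exp(-\av{\ln M}_P)$. Wald's identity then yields
\begin{equation}
\mathcal N\ge\frac{\ln(1/\alpha)}{\av{\ln\ell}_P}.
\label{eq:nec}
\end{equation}
A test on exactly $n$ events, with rejection indicator $\varphi$, has power $\beta=\av{\varphi M}_Q$. Bounding $M$ by its maximum, or using the Cauchy--Schwarz inequality, gives
\begin{equation}
\beta\le\alpha\,\ell_{\max}^{\,n},\qquad \beta^2\le\alpha\,\av{\ell}_P^{\,n}.
\label{eq:power}
\end{equation}

\emph{The closest boosted flux.} One choice of $Q$ makes the denominators of Eqs.~\eqref{eq:suff} and \eqref{eq:nec} equal. Use $U\in[0,1]$, the cumulative saturated spectrum of the boosted operator, as the energy variable. Let $G(U)$ be the cumulative energy distribution of $P$, whose operator may be different. Let $\hat G$ be the smallest concave function above $G$, and define
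\begin{equation}
Q_*=\lambda\,w\,\hat G'(U),\qquad L=\frac{P}{Q_*}.
\label{eq:Qstar}
\end{equation}
Since $\hat G'$ is non-increasing and integrates to one, $Q_*$ belongs to the class. Where $\hat G'=0$ there are no inelastic events, and we set $L=0$.

Every normalized $\Gamma$ is a mixture of steps $\Theta(b-U)/b$. To prove $\av L_Q\le1$ it is therefore enough to show
\begin{equation}
\int_0^b\frac{G'}{\hat G'}\,dU\le b\qquad(0<b\le1).
\label{eq:step}
\end{equation}
The set where $G<\hat G$ is a union of open intervals $(U_1,U_2)$. On each, $\hat G$ is linear with some slope $\gamma$, and it meets $G$ at both ends. For $U_1<b'\le U_2$ the integral from $U_1$ to $b'$ is
\begin{equation}
\frac{G(b')-G(U_1)}{\gamma}\le\frac{\hat G(b')-\hat G(U_1)}{\gamma}=b'-U_1 .
\end{equation}
Outside these intervals $G'=\hat G'$ almost everywhere, so the integrand is at most one. Adding the pieces proves Eq.~\eqref{eq:step}.

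Both general bounds now apply with the same $L$. Writing $D=\av{\ln L}_P$, we obtain
\begin{equation}
\boxed{\ \frac{\ln(1/\alpha)}{D}\le\mathcal N\le\frac{\ln(1/\alpha)+\ln L_{\max}}{D}\ }
\label{eq:main}
\end{equation}
For any other $Q$ in the class, Jensen's inequality gives $\av{\ln(P/Q)}_P-D\ge-\ln\av L_Q\ge0$. So $D$ is the least Kullback--Leibler divergence from $P$ to a boosted model.

The information splits into a spectral and a seasonal part,
\begin{equation}
D=\Big\langle\ln\frac{G'}{\hat G'}\Big\rangle_P+\Big\langle\ln\frac{P(t|E)}{\lambda(t)}\Big\rangle_P\equiv D_E+D_t .
\end{equation}
The modulation statistic of Ref.~\cite{McCabe} is $2D_t$ per event. The term $D_E$ adds to it, and no choice of flux can remove it.

\emph{The benchmark.} We first use energies alone. The inelastic benchmark of Ref.~\cite{MP} has $m_\chi=1$~TeV, $\delta=300$~keV and a Maxwellian cut off at 772~km/s in the laboratory. Then $v_{\rm thr}=704.2$~km/s, $E^\star=267$~keV and $E_-=112$~keV. For $\mathcal O_{pp}$ the spectrum is proportional to $w_{pp}\,g$, where for $E>E_-$
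\begin{equation}
g(E)=\frac{{\rm erfc}\,z(v_{\min})-{\rm erfc}\,z(772)}{{\rm erfc}\,z(v_{\rm thr})-{\rm erfc}\,z(772)}
\label{eq:g}
\end{equation}
and $z(v)=(v-232)/220$, with speeds in km/s. We have dropped a term of relative size below $10^{-5}$.

The function $g$ crosses its mean once, from below. Hence $G(U)\le U$ and $Q_*=Q_0$: the boosted benchmark of Ref.~\cite{MP} is itself the hardest flux to exclude. Table~\ref{tab:w} gives $\av g_{Q_0}=0.583$ and $\av{g\ln g}_{Q_0}=-0.144$, so
\begin{equation}
D=0.29,\quad L_{\max}=1.71,\quad \mathcal N(3\sigma)\simeq23\text{--}25 .
\end{equation}
The full LZ exposure should contain about five events at the present rate~\cite{McCabe}. By Eq.~\eqref{eq:power}, no test on five energies reaches $3\sigma$ with probability above 2\%.

Changing the inelastic operator helps little. For inelastic $\mathcal O_{ss}$ tested against $\mathcal B_{pp}$, $Q_*$ has the saturated shape up to about 220~keV and equals $P$ above. We find $D\simeq0.32$, $L_{\max}\simeq1.8$ and $\mathcal N\simeq21$--$23$.

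The failure of five events does not rest on Eq.~\eqref{eq:SL}. Return to $\mathcal O_{pp}$, with an arbitrary response. Above 150~keV one has $g_0\le g\le1$ with $g_0=0.39$. Let $\bar g$ be the $Q_0$ mean of $g$ in that range. Then
\begin{equation}
\ell=\frac{g}{\av g_{Q_0}}\le\frac{g}{(1-f)\,\bar g},
\end{equation}
and $g\le\bar g$ below 150~keV. On $[g_0,1]$ convexity gives
\begin{equation}
g\ln g\le-A(1-g),\qquad g^2\le(1+g_0)g-g_0,
\end{equation}
with $A=-g_0\ln g_0/(1-g_0)=0.602$. Average these and maximize over $\bar g$. Above 150~keV, the $P$ mean of $\ln(g/\bar g)$ is at most $A-1-\ln A<0.11$. That of $g/\bar g$ is at most $(1+g_0)^2/(4g_0)<1.24$. Equations~\eqref{eq:nec} and \eqref{eq:power} become
\begin{equation}
\mathcal N\ge\frac{\ln(1/\alpha)}{0.11-\ln(1-f)},\qquad
\beta^2\le\alpha\left(\frac{1.24}{1-f}\right)^{n}.
\end{equation}
With the value $f=0.25$ of Ref.~\cite{MP}, $3\sigma$ needs more than 16 events on average, and five events have power below 13\%. Even for $f=1/2$ the power of five events is below 36\%.

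\emph{An arbitrary bound halo.} We now include dates and ask for one procedure that works throughout a class of halos. Every inelastic event, for any operator, lies in the region $\mathcal R=\{E\ge E_-(t)\}$. By Eq.~\eqref{eq:floor}, a boosted event lies there with probability at most
\begin{equation}
T=\int dt\,\lambda(t)\left[1-U(E_-(t))\right].
\end{equation}
Excluding bDM when the first $n$ events all lie in $\mathcal R$ has level $T^n$ and never fails under iDM. It therefore suffices to have
\begin{equation}
\boxed{\ n_0=\left\lceil\frac{\ln(1/\alpha)}{\ln(1/T)}\right\rceil\ }
\label{eq:n0}
\end{equation}
events. The region $\mathcal R$ shrinks as $\delta$ grows or $m_\chi$ falls, so the same test covers all larger splittings and smaller masses.

This number cannot be lowered if $E_+(t)\ge E_h$ whenever scattering is possible, as in all our examples. Take the same operator for both hypotheses and the member $\eta\propto\Theta(x)$ of $\mathcal H_0$. Then $P$ is $Q_0$ restricted to $\mathcal R$, and $\ell=1/T$. Equation~\eqref{eq:power} gives $\beta\le\alpha T^{-n}<1$ for $n<n_0$, and Eq.~\eqref{eq:nec} gives $\mathcal N>n_0-1$. A cold stream at $v_{\rm esc}$, opposed to the solar motion, realizes this member to about 1~km/s in speed and 2\% in rate.

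The reverse exclusion is faster. If bDM is true, each event falls outside $\mathcal R$ with probability at least $1-T$. One such event rules out the inelastic point for every halo, and the mean wait is at most $1/(1-T)$ events.

Table~\ref{tab:any} gives the numbers. We use $v_{\rm esc}=544$~km/s, uniform live time and a sinusoidal $v_{\max}$ between 781 and 810~km/s, the range in Ref.~\cite{McCabe}.

\begin{table}[t]
\caption{Any bound halo, with $m_\chi=1$~TeV and $\mathcal B_{pp}$. The last row bounds the mean number of boosted events needed to exclude iDM.}\label{tab:any}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\delta$ [keV]&250&300&350&370\\ \hline
$E_-$ [keV]&54--61&91--106&152--197&$\ge194$\\
$T$&0.954&0.870&0.555&0.216\\
$n_0$ ($3\sigma$)&$\simeq140$&48&12&5\\
$n_0$ ($5\sigma$)&$\simeq320$&$\simeq110$&26&10\\
$1/(1-T)$&22&7.7&2.2&1.3
\end{tabular}
\end{ruledtabular}
\end{table}

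\emph{An isotropic halo.} Let both hypotheses have the same operator, and let $E^\star\ge E_h$, which means $\delta\ge303$~keV at 1~TeV. For $k=1,2$ define
\begin{equation}
L_k=\frac{h_k(x)}{\av{h_k}_{Q_0}},\quad P_k\propto\frac{h_kQ_0}{v_e(t)},\quad D_k=\av{\ln L_k}_{P_k}.
\end{equation}
Here $P_k$ is the signal of the extremal shell or ball.

The margin $x$ increases with $E$ across the window, so Eq.~\eqref{eq:floor} gives $\av{L_k}_Q\le1$. By Eq.~\eqref{eq:halo}, any other halo in the class has $P\propto r(x)P_k$. Both $r$ and $\ln L_k$ are non-decreasing in $x$, so their covariance under $P_k$ is non-negative and $\av{\ln L_k}_P\ge D_k$. Equation~\eqref{eq:suff} thus holds with $D_k$ for the whole class.

For the converse, apply Eq.~\eqref{eq:nec} to $P_k$ and $Q_0$. Its denominator exceeds $D_k$ by the divergence of $P_k$ from $L_kQ_0$. These two distributions are related by the weight $e^Y$, where $Y=-\ln v_e$ has range $\rho=\ln(266/237)$. Interpolating with the weight $e^{\theta Y}$, the divergence is
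\begin{equation}
\int_0^1\theta\,{\rm Var}_\theta(Y)\,d\theta\le\frac{\rho^2}{8}<0.002 .
\end{equation}
For $D_k>0$, the best worst-case mean $\mathcal N_k$ over $\mathcal H_k$ therefore obeys
\begin{equation}
\boxed{\ \frac{\ln(1/\alpha)}{D_k+0.002}\le\mathcal N_k\le\frac{\ln(L_{k,\max}/\alpha)}{D_k}\ }
\label{eq:nk}
\end{equation}
The test simply multiplies the functions $h_k$ of the kinematic margins. It needs no model of the velocity tail.

Table~\ref{tab:iso} evaluates this at $\delta=350$~keV. At that point Ref.~\cite{McCabe} quotes 11 events for $3\sigma$ and 31 for $5\sigma$, for a coherent operator in the Standard Halo Model. Those are medians from the asymptotic rule $n=Z^2/(2D_t)$ for significance $Z$, and they correspond to $D_t\simeq0.4$. For an ideal detector, energy and date together guarantee 0.59 per event for every halo and inelastic operator. For $\mathcal O_{pp}$ they guarantee 0.99 throughout $\mathcal H_2$.

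\begin{table}[t]
\caption{The three halo classes for $\mathcal O_{pp}$, $m_\chi=1$~TeV and $\delta=350$~keV, with $x$ in km/s. For $\mathcal H_0$, $h_0=\Theta(x)$ and $D_0=\ln(1/T)$.}\label{tab:iso}
\begin{ruledtabular}
\begin{tabular}{lccc}
&$\mathcal H_0$&$\mathcal H_1$&$\mathcal H_2$\\ \hline
$\av{h_k}_{Q_0}$&0.555&12.4&353\\
$\av{\ln h_k}_{P_k}$&0&3.26&6.85\\
$D_k$&0.59&0.75&0.99\\
$L_{k,\max}$&1.8&3.8&6.2\\
$\mathcal N_k$ ($3\sigma$)&11.2--12&8.8--10.6&6.7--8.5\\
$\mathcal N_k$ ($5\sigma$)&25.6--26&20--22&15--17
\end{tabular}
\end{ruledtabular}
\end{table}

All these tests also exclude $\mathcal B_{ps}$. With the Helm form factor, less than half of $w_{ps}$ lies above 50~keV, and about 8\% lies above 150~keV. Each $L$ used above either vanishes below 50~keV and is less than 2, or vanishes below 150~keV and is less than 7. Its mean is then below one on $\mathcal B_{ps}$, and by linearity on incoherent sums of all three operators.

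\emph{Detector effects.} Smearing and background can be added to ideal data by the analyst, so they cannot lower the necessary numbers of signal events. They do raise the sufficient ones.

By Sec.~\ref{sec:bdm}, Eq.~\eqref{eq:Qstar} applied to reconstructed spectra still gives a valid test, with the upper bound of Eq.~\eqref{eq:main}. The halo-independent tests keep their level if $L_k$ is replaced by its $Q_0$ average at fixed reconstructed energy and date. Their power then has to be recomputed. As an estimate only, smearing a sharp edge by $\sigma_E$ costs $0.9\,\sigma_Ew(E_-)/T$ in information, to first order in $\sigma_E$. With $\sigma_E\simeq19$~keV this lowers $D_0$ at $\delta=350$~keV from 0.59 to about 0.42.

Raising the threshold to 60~keV, to reduce low-energy backgrounds, lowers the entries $D_k$ of Table~\ref{tab:iso} by $-\ln[1-U_{pp}(60~{\rm keV})]=0.05$. For a coherent inelastic operator in natural xenon, $\mathcal R$ should be drawn for $^{136}$Xe, which raises $n_0$ from 12 to about 16. We have not included the LZ energy-scale uncertainty or a full background model.

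\section{Conclusion}\label{sec:conclusion}

We have turned the comparison of boosted and inelastic explanations of the LZ event into matched upper and lower bounds on the number of events. The boosted mass, flux and mediator mass are eliminated exactly, through the closest boosted spectrum. The halo is eliminated through its least favourable member: a stream, a shell or a uniform ball, according to what is assumed about it.

A handful of events is enough in three cases. It excludes boosted $\mathcal O_{ss}$ and $\mathcal O_{ps}$ for every flux if the recoils stay at high energy. It excludes $\delta\gtrsim300$~keV at 1~TeV for every bound halo if the signal is boosted. It also excludes all three boosted operators if the signal is inelastic with $\delta\gtrsim370$~keV.

It is not enough to exclude boosted $\mathcal O_{pp}$ at the 300~keV benchmark of Ref.~\cite{MP}. With our reference response, recoil energies do so after 23--25 events, or about 70 tonne-years at the present rate. With no knowledge of the halo, 48 events are needed even when dates are used. Settling that case requires a larger xenon detector than LZ, or another target.

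\end{document}
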